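\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title{Subsets of index one in cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathsf T(n)$ be the least $\ell$ such that every set of $\ell$ residues modulo $n$ has a subset of index one. Gao, Li, Peng, Plyley, and Wang posed the problem of determining $\mathsf T(n)$. We find its exponent of growth for all prime powers. For primes we prove that $\mathsf T(p)=p^{1/2+o(1)}$, where the previous upper bound had exponent $2/3$. In contrast, $\mathsf T(n)=n^{2/3+o(1)}$ whenever no prime divisor of $n$ exceeds $n^{2/3}$.
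\end{abstract}

\maketitle

\section{Introduction}\label{1}

A sequence over $C_n=\Z/n\Z$ has sum zero if the least positive residues of its terms add up to a multiple of $n$. It has \emph{index one} if, after multiplication by a suitable unit, they add up to $n$ itself. Sequences of index one are the simplest minimal zero-sum sequences, and every minimal zero-sum sequence of length at least $\lfloor n/2\rfloor+2$ is of this kind (\cite{SC,Yu}).

Lemke and Kleitman \cite{LK} conjectured that every sequence of length $n$ has a subsequence of index one. This fails for many composite $n$ (\cite{GLPPW,ZLY}). Very recently, Liu \cite{Liu} proved it for all large primes and found all large $n$ for which it holds. Much less is known for sets. Let $\mathsf T(n)$ be the least $\ell\in\N$ such that every subset of $C_n$ with at least $\ell$ elements has a subset of index one. Its determination was posed as an open problem by Gao, Li, Peng, Plyley, and Wang \cite[Section 5]{GLPPW}. If one asks only for a zero-sum subset, then one obtains the Erd\H{o}s--Heilbronn problem, where the threshold has order $\sqrt n$ for all $n$ (\cite{Ol}) and equals $\sqrt{2p}+O(1)$ for primes $p$ (\cite{Ba}). For index one, the best bounds that we know of are
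\[
\sqrt{2p}-1\le \mathsf T(p)\ll p^{2/3}(\log p)^{5/2}\,.
\]
The lower bound comes from an initial interval, and the upper bound from the proof of inequality (3.4) in \cite{Liu}.

Our main result closes the gap between these exponents. We show that
\[
\mathsf T(p)=p^{1/2+o(1)}
\]
(Theorem \ref{4.5}). Unlike the Erd\H{o}s--Heilbronn threshold, the answer depends on the arithmetic of the modulus. Indeed, we have
\[
\mathsf T(n)=n^{2/3+o(1)}\quad\text{if no prime divisor of $n$ exceeds $n^{2/3}$}
\]
(Theorem \ref{5.1}). This covers all composite prime powers and a set of integers of density $1-\log(3/2)\approx 0.59$. We do not obtain exact values of $\mathsf T(n)$, and for the remaining composite $n$ we obtain bounds only (Remark \ref{5.2}).

The starting point is an idea which Gao, Geroldinger, and Schmid used to bound tame degrees of Krull monoids with cyclic class group (\cite[Lemma 5.5]{GGS}). By averaging over all generators, they make many terms of a sequence small simultaneously. Liu \cite[Lemma 3.1]{Liu} combined such an average, with prime values as targets, with a theorem on dense subset sums. One multiplier gives the exponent $2/3$, and since this argument works for every modulus, Theorem \ref{5.1} shows that it cannot give more. We use all multipliers at once. In Section \ref{3} we prove that if many small residues have no subset of index one, then a second multiplier makes a good part of them much smaller. In Section \ref{4} we count triples to show that, for a set of size $p^{1/2+\varepsilon}$, these second multipliers cannot all exist.

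\section{Preliminaries}\label{2}

For $a,b\in\R$ we set $[a,b]=\{x\in\Z\mid a\le x\le b\}$. If $B$ is a finite subset of an abelian group, then $\sigma(B)$ is its sum, $\Sigma(B)$ is the set of sums of all its subsets (including the empty one), and $\langle B\rangle$ is the group generated by $B$. The maximum norm on $\R^d$ is denoted by $\|\cdot\|$. We use the Prime Number Theorem and the fact that $n$ has $n^{o(1)}$ divisors without further mention.

\medskip\noindent
{\bf Residues and multipliers.} For $x\in C_n$, let $[x]_n\in[1,n]$ be its least positive residue. Thus $T\subset C_n$ has index one if $\sum_{x\in T}[\lambda x]_n=n$ for some $\lambda\in C_n^\times$. As in \cite{Liu}, a set is called \emph{free} if it has no subset of index one, so that $\mathsf T(n)-1$ is the maximal size of a free set. Subsets and unit multiples of free sets are free, and no free set contains $0$. The averaging argument of \cite{GGS} will be used in the form
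\begin{equation}\label{avg}
\sum_{\lambda\in C_n^\times}|\{a\in A\mid \lambda a\in\mathcal P\}|=|A|\,|\mathcal P|\qquad\text{for all}\quad A,\mathcal P\subset C_n^\times\,.
\end{equation}
If $p$ is an odd prime and $x\in C_p$, then $\overline x\in\Z$ denotes the residue of least absolute value. For $\kappa\in C_p^\times$ and $H>0$ we set
\[
\I(\kappa,H)=\{x\in C_p\mid |\overline{\kappa x}|\le H\}\,.
\]

\medskip\noindent
{\bf Subset sums.} By a \emph{box} we mean a set $Q=\prod_{i=1}^r[\alpha_i,\beta_i]\subset\Z^r$ with integers $\alpha_i\le0\le\beta_i$ and side lengths $\beta_i-\alpha_i\ge1$. Its $t$-fold sumset is denoted by $tQ$. We need the following theorem of Conlon, Fox, and Pham.

\begin{lemma}\label{2.1}
There is a constant $c>0$ with the following property. Let $B\subset[1,N]$ be sufficiently large with $N\le|B|^4$, let $s\in\N$ with $|B|^{1/5}\le s\le c|B|/\log|B|$, and let $t=\lfloor cs\rfloor$. Then there are a homomorphism $\varphi\colon\Z^r\to\Z$, a box $Q\subset\Z^r$, and sets $B'\subset\widehat B\subset B$ such that
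\begin{enumerate}
\item[(a)] $|B'|\le s$, \ $|B\setminus\widehat B|\le c^{-1}s\log|B|$, and $\widehat B\subset\varphi(Q)$,
\item[(b)] $\varphi$ is injective on $tQ$, and $\Sigma(B')$ contains a translate of $\varphi(tQ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is \cite[Theorem 1.5]{CFP} with $\beta=4$ and $\eta=1/5$. We have written the progression occurring there, which contains $0$, as the image of a box, and have decreased $c$ so as to work with an integer dilate.
\end{proof}

\begin{lemma}\label{2.2}
In the situation of Lemma \ref{2.1}, the following statements hold.
\begin{enumerate}
\item $(t/2)^r|\widehat B|\le (t/2)^r|Q|\le|\Sigma(B')|\le sN+1$.
\item If $r=1$ and $q=|\varphi(1)|$, then $\widehat B\subset q\Z$, and $\Sigma(\widehat B)$ contains all multiples of $q$ in $[sN,\sigma(\widehat B\setminus B')]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $|tQ|\ge(t/2)^r|Q|$ and $\Sigma(B')\subset[0,sN]$.

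2. The set $\Sigma(B')$ contains consecutive multiples of $q$ which start in $[0,sN]$ and span a length of at least $\max\widehat B$. Each further element $b\in\widehat B\setminus B'$ prolongs this progression by $b$.
\end{proof}

\medskip\noindent
{\bf Lattices.} The covolume of a lattice $\Lambda$ in its linear span is denoted by $\det\Lambda$. If $p$ is prime and $0\ne\bt\in C_p^d$, then
\[
\Lambda(\bt)=\{z\in\Z^d\mid z\equiv\kappa\bt \bmod p\ \text{ for some }\kappa\in C_p\}
\]
is a lattice with $\det\Lambda(\bt)=p^{d-1}$. The following facts are classical.

\begin{lemma}\label{2.3}
Let $\Lambda\subset\R^d$ be a lattice of rank $d\le3$.
\begin{enumerate}
\item If a compact convex set $\mathcal K$ contains $0$ and $d$ linearly independent points of $\Lambda$, then $|\mathcal K\cap\Lambda|\ll\vol(\mathcal K)/\det\Lambda$.
\item If $d=2$ and a triangle has no point of $\Lambda$ in its interior, then there is a nonzero linear form $y$ with $y(\Lambda)\subset\Z$ which varies by at most $3$ on the triangle.
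\item Let $d=2$, let $\mathcal C$ be the cone spanned by two independent vectors, and let $x\in\Lambda$ be an interior point of $\mathcal C$ which is not a sum of two nonzero points of $\mathcal C\cap\Lambda$. Then there is a linear form $y$ with $y(\Lambda)\subset\Z$ and $y(x)=1$ which is positive on $\mathcal C\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. follows from Blichfeldt's inequality \cite{Bl}, and 2. is the flatness theorem in the plane (see \cite{Hu} for the optimal constant $1+2/\sqrt3$).

3. Since $x$ is primitive, we may suppose that $\Lambda=\Z^2$ and $x=(1,0)$. Then $\mathcal C$ is spanned by vectors $(\alpha,1)$ and $(\beta,-1)$. Let $j=\lceil\alpha\rceil-1$. Since $(j+1,1)\in\mathcal C$, we have $x-(j+1,1)=(-j,-1)\notin\mathcal C$. Thus $-\beta<j<\alpha$, and $y(\xi,\zeta)=\xi-j\zeta$ is as required.
\end{proof}

\section{Free sets of small residues}\label{3}

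This section is devoted to the following proposition. Lemma \ref{2.1} reduces its proof to a problem in dimension at most two, where Lemma \ref{2.3}.3 produces subsets of index one. This is the geometric form of the Farey fraction arguments in \cite[Section 4]{GLPPW} and \cite{Liu}. In particular, the trimming in Step 3 is related to that in \cite[Lemma 4.2]{Liu}. The initial passage to a set with stable sumsets is in the spirit of \cite{CFP}.

\begin{proposition}\label{3.1}
Let $0<\gamma\le1/40$, and let $p$ be a prime which is sufficiently large in terms of $\gamma$. Let $\mu\in C_p^\times$, and let $Y\subset\I(\mu,p^{3/4})$ be free with $|Y|\ge p^{1/4+6\gamma}$. Then there is a $\kappa\in C_p^\times$ such that
\[
\big|Y\cap\I\big(\kappa,\,p^{1+\gamma}/|Y|\big)\big|\ge p^{-\gamma}|Y|\,.
\]
\end{proposition}

\begin{proof}
We replace $Y$ by $\mu Y$ or $-\mu Y$. By a dyadic decomposition, we find a real number $N\le p^{3/4}$ and a set $B$ of at least $|Y|/(4\log p)$ integers $b$ with $N/2<b\le N$ whose residues lie in $Y$. We set
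\[
s_0=\lfloor p^{1/4-\gamma}\rfloor,\qquad s=\lfloor p^{1/4-2\gamma}\rfloor,\qquad\text{and}\qquad\rho=p^{-\gamma}\,.
\]
For $E\subset B$, let $f(E)\in[1,p]$ be the number of integers which are sums of at most $s_0$ elements of $E$, with repetition allowed. As long as some $E\subset B$ satisfies $|E|\ge|B|/(\log p)^2$ and $f(E)<p^{-\gamma/2}f(B)$, we replace $B$ by $E$. This happens at most $2/\gamma$ times. Thus, with $e=\lceil|B|/(\log p)^2\rceil$, we obtain that $|B|=p^{-o(1)}|Y|\ge p^{1/4+5\gamma}$ and
\begin{equation}\label{stable}
f(E)\ge p^{-\gamma/2}f(B)\quad\text{for all $E\subset B$ with $|E|\ge e$}\,.
\end{equation}
Lemma \ref{2.1} applies to every subset of $B$ of size at least $|B|/2$, with either of the parameters $s_0$ and $s$. It always discards $o(e)$ elements. Moreover, it always gives $r\le2$, since otherwise Lemma \ref{2.2}.1 would imply that $s^2|B|\ll p^{3/4}$. We first apply it to $B$ with the parameter $s_0$.

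\medskip\noindent CASE 1: \,$r=1$.

Let $q=|\varphi(1)|<p$. If $pq\in\Sigma(\widehat B)$, then the multiplier $q^{-1}$ yields a subset of index one. Since $pq\ge s_0N$, Lemma \ref{2.2}.2 therefore implies that $|B|N/4\le\sigma(\widehat B\setminus B')<pq$. Hence $b/q\le4p/|B|$ for all $b\in\widehat B$, and $\kappa=q^{-1}$ has the required property.

\medskip\noindent CASE 2: \,$r=2$.

Let $\mathbf B=Q\cap\varphi^{-1}(\widehat B)$, which is mapped bijectively onto $\widehat B$. Since $2s\le\lfloor cs_0\rfloor$,
\begin{equation}\label{inj}
\varphi\ \text{is injective on the set of sums of at most $2s$ elements of $\mathbf B$}\,,
\end{equation}
again with repetition allowed. We proceed in five steps.

\smallskip
\emph{Step 1: Slopes.} Let $E\subset\mathbf B$ with $|E|\ge e$. By \eqref{stable} and Lemma \ref{2.2}.1, the set $s_0\conv(E\cup\{0\})$ contains $\gg p^{-\gamma/2}s_0^2|Q|$ points of $\Z^2$. A line contains at most $s_0|Q|$ points of $s_0Q$. Hence $E$ spans $\R^2$, and Lemma \ref{2.3}.1 gives
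\begin{equation}\label{area}
\vol\big(\conv(E\cup\{0\})\big)\gg p^{-\gamma/2}|Q|\ge p^{-\gamma/2}\vol\big(\conv(\mathbf B\cup\{0\})\big)\,.
\end{equation}
We extend $\varphi$ linearly to $\R^2$, and choose a linear form $\psi$ such that the \emph{slope} $\psi/\varphi$ has minimum $0$ and maximum $1$ on $\mathbf B$. From now on we use $(\varphi,\psi)$ as coordinates. Then $\|b\|\le N$ for all $b\in\mathbf B$, and $\conv(\mathbf B\cup\{0\})$ has area at least $N^2/8$. If the slopes of $E$ lie in an interval of length $\Theta$, then $\conv(E\cup\{0\})$ has area at most $N^2\Theta/2$. Thus \eqref{area} shows that
\begin{equation}\label{slopes}
\text{among any $e$ points of $\mathbf B$ there are two whose slopes differ by at least $\rho$}\,.
\end{equation}

\smallskip
\emph{Step 2: If $E\subset\mathbf B$ and $|E|\ge|B|/2$, then there are $D'\subset D\subset E$ and $z_0\in\Sigma(D')$ such that $|D'|\le s$, $|D\setminus D'|\ge|E|-e$, and}
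\begin{equation}\label{absorb}
z_0+z\in\Sigma(D')\quad\text{for all $z\in\langle D\rangle$ with $\|z\|\le2N$}\,.
\end{equation}
We apply Lemma \ref{2.1} to $\varphi(E)$ with the parameter $s$. This gives $\varphi'\colon\Z^{r'}\to\Z$ with $r'\le2$, a box $Q'$, and sets $D'\subset D\subset E$ of the asserted sizes, such that $\varphi(D)\subset\varphi'(Q')$ and $h+\varphi'(tQ')\subset\varphi(\Sigma(D'))$, where $h\in\Z$ and $t=\lfloor cs\rfloor$. For $\nu\in tQ'$, let $F(\nu)\in\Sigma(D')$ be the point with $\varphi(F(\nu))=h+\varphi'(\nu)$. By \eqref{inj}, it is unique, and $F(\nu_1)+F(\nu_2)$ depends only on $\nu_1+\nu_2$. Therefore $F(\nu)=F(0)+\Phi(\nu)$ for a homomorphism $\Phi\colon\Z^{r'}\to\R^2$. If $b\in D$ and $\varphi(b)=\varphi'(\nu)$ with $\nu\in Q'$, then \eqref{inj} gives $F(\nu)=F(0)+b$. Hence $D\subset\Phi(Q')$. Since $D$ spans $\R^2$, we have $r'=2$, and $\Phi$ extends to a linear isomorphism.

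We choose $b,b'\in D$ as in \eqref{slopes}. By Cramer's rule, every $z$ as in \eqref{absorb} equals $\alpha b+\alpha'b'$ with real $|\alpha|,|\alpha'|\le8/\rho$. If $w_1,w_2$ are the side lengths of $Q'$, then the $i$th coordinate of $\Phi^{-1}(z)\in\Z^2$ has absolute value at most $16w_i/\rho\le tw_i/2-1$. Thus \eqref{absorb} holds for $z_0=F(\nu_0)$, where $\nu_0$ is a lattice point nearest to the center of $tQ'$.

\smallskip
\emph{Step 3: Trimming.} For $E\subset\mathbf B$ with $|E|\ge e$, we set
\[
L(E)=\{z\in\langle E\rangle\mid\varphi(z)\in p\Z\}\quad\text{and}\quad \omega(E)=\min\{\varphi(z)\mid0\ne z\in L(E)\cap\cone(E)\}\,.
\]
Then $p\le\omega(E)\le p^2$, and $\omega$ does not decrease when we pass to a subset. Note that $\varphi$ induces an isomorphism $\langle E\rangle/L(E)\to C_p$. Consequently, if $y$ is a linear form with $y(L(E))\subset\Z$, then there is a $\kappa\in C_p$ such that
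\begin{equation}\label{mult}
py(b)\in\Z\quad\text{and}\quad py(b)\equiv\kappa\varphi(b)\bmod p\qquad\text{for all}\ b\in E\,.
\end{equation}
Let $E_0=\mathbf B$. Given $E_i$, we take $D'\subset D\subset E_i$ from Step 2, order $D\setminus D'$ by slope, and remove its first $2e$ and its last $2e$ points. Let $E_{i+1}$ be what remains of $D\setminus D'$. Since $|E_{i+1}|\ge|E_i|-5e$, we can do this $\lceil2\log p\rceil$ times while keeping more than $|B|/2$ points. In view of $p\le\omega\le p^2$, one of these steps satisfies $\omega(E_{i+1})<2\omega(E_i)$. We fix this step with its $D,D',z_0$, and write $I=E_{i+1}$. Then
\begin{equation}\label{irred}
\omega(I)<2\omega(D)\,.
\end{equation}

\smallskip
\emph{Step 4: We have $\omega(I)>eN/2$.} Assume to the contrary that $x\in L(I)\cap\cone(I)$ satisfies $\varphi(x)=\omega(I)\le eN/2$. Let $E^-$ and $E^+$ consist of the first $e$ and the last $e$ points of $D\setminus D'$. Each of them is separated from $I$ by $e$ further points. So by \eqref{slopes}, the slope of $\sigma(E^-)$ is at least $\rho$ below that of $x$, and the slope of $\sigma(E^+)$ is at least $\rho$ above it. Since $0\le\psi(z_0)\le\varphi(z_0)\le sN$ and $\varphi(x)\ge p$, we have $\varphi(x-z_0)\ge p/2$, and the slopes of $x$ and $x-z_0$ differ by at most $2sN/p\le\rho$. As $\varphi(\sigma(E^\pm))\ge eN/2$, it follows that
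\[
x-z_0=\alpha^-\sigma(E^-)+\alpha^+\sigma(E^+)\quad\text{with}\quad0\le\alpha^\pm\le1\,.
\]
Thus the real vectors $(\xi_b)_{b\in E^-\cup E^+}$ with $0\le\xi_b\le1$ and $\sum\xi_bb=x-z_0$ form a nonempty polytope. A vertex of it has at most two nonintegral coordinates. Rounding them down, we obtain a $z_1\in\Sigma(E^-\cup E^+)$ with $\|x-z_0-z_1\|\le2N$. Now \eqref{absorb} gives $x-z_1\in\Sigma(D')$, and hence $x=\sigma(T)$ for a subset $T\subset D$. Since $\varphi(x)>N$, we have $|T|\ge2$.

The point $x$ lies in the interior of $\cone(D)$, and by \eqref{irred} it is not a sum of two nonzero points of $L(D)\cap\cone(D)$. Let $y$ be as in Lemma \ref{2.3}.3. Then the numbers $py(b)$ with $b\in T$ are positive integers with sum $p$, so they lie in $[1,p-1]$. By \eqref{mult}, they equal $[\kappa\varphi(b)]_p$ for some $\kappa\in C_p^\times$. Thus $\varphi(T)$ has index one, a contradiction.

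\smallskip
\emph{Step 5: Conclusion.} By Step 4, the triangle $\{z\in\cone(I)\mid\varphi(z)\le eN/2\}$ contains no nonzero point of $L(I)$. It contains $0$ and $(e/2)b$ for all $b\in I$. So Lemma \ref{2.3}.2 gives a form $y\ne0$ with $y(L(I))\subset\Z$ and $|y(b)|\le6/e<1$ for all $b\in I$. Let $\kappa$ be as in \eqref{mult}. Since $I$ spans $\R^2$, some $y(b)$ is not an integer, whence $\kappa\ne0$. The residues of $\varphi(I)$ lie in $\I(\kappa,6p/e)$. Since $|I|\ge e=p^{-o(1)}|Y|$, the assertion follows.
\end{proof}

\section{Free sets in groups of prime order}\label{4}

Our goal here is Theorem \ref{4.5}. In three lemmas we study a hypothetical free set of size $p^{1/2+\varepsilon}$. We cover it by blocks which have two multipliers each, and attach a plane lattice to every triple in a block. It turns out that a typical triple lies in blocks with the same second multiplier but with different planes. Such blocks have small intersections, and this will give the contradiction.

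\medskip
{\it In the following lemmas, we fix $0<\varepsilon<1/4$ and set $\delta=\varepsilon/8$ and $\gamma=\delta^2/4$. We let $p$ be a sufficiently large prime, $K=p^\delta$, $N=p^{3/4}$, and we suppose that $A\subset C_p$ is free with $|A|=k=\lceil p^{1/2+\varepsilon}\rceil$. Implied constants may depend on $\varepsilon$.}

\begin{lemma}\label{4.1}
There are $m,R\in\N$ with $p\ll R\le p$, a real number $H\ge1$, and, for each $i\in[1,R]$, a set $X_i\subset A$ with $|X_i|=m$ and $\lambda_i,\mu_i\in C_p^\times$, such that the following properties hold.
\begin{enumerate}
\item[(a)] $m\ge kp^{-1/4}/K\ge K^7p^{1/4}$ and $H\le Kp/m<N/2$.
\item[(b)] For all $a\in X_i$, the number $[\lambda_ia]_p$ is a prime with $N/2<[\lambda_ia]_p\le N$. If $i\ne j$ and $\lambda_i=\lambda_j$, then $X_i\cap X_j=\emptyset$.
\item[(c)] $X_i\subset\I(\mu_i,H)$, and $|X_i\cap\I(\kappa,H/K)|\le2p^{-2\gamma}m$ for all $\kappa\in C_p^\times$.
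\item[(d)] For every $\mu\in C_p^\times$, the union $Y_\mu$ of all $X_i$ with $\mu_i=\mu$ satisfies $|Y_\mu|\le K^2p/H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of primes $q$ with $N/2<q\le N$, and let
\[
m_0=\lfloor k|\mathcal P|/(2p)\rfloor=kp^{-1/4-o(1)}\,.
\]
For each $\lambda\in C_p^\times$, we split $\{a\in A\mid[\lambda a]_p\in\mathcal P\}$ into disjoint \emph{blocks} of size $m_0$ and fewer than $m_0$ remaining elements. By \eqref{avg} there are at least $p$ blocks, counted together with their multipliers $\lambda$, and we keep $p$ of them. Property (b) holds, and is preserved when blocks are discarded or shrunk.

For $j\ge0$, let $H_j=p^{1+\gamma}K^{-j}/m_0$. The \emph{level} of a block $X$ is the largest integer $j\ge0$ such that
\[
|X\cap\I(\mu,H_j)|\ge p^{-(2j+1)\gamma}m_0\quad\text{for some}\ \mu\in C_p^\times\,.
\]
Proposition \ref{3.1} shows that $j=0$ satisfies this condition. Since $0\notin A$, the condition forces $H_j\ge1$, and hence $j\le1/\delta$. Thus some level $j$ is shared by at least $\delta p/2$ blocks, and we keep only these. We set $H=H_j$ and $m_1=\lceil p^{-(2j+1)\gamma}m_0\rceil$, and shrink each block $X_i$ to $m_1$ elements of a suitable set $\I(\mu_i,H)$. By the maximality of $j$, we have
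\begin{equation}\label{level}
|X_i\cap\I(\kappa,H/K)|\le p^{-2\gamma}m_1\quad\text{for all}\ \kappa\in C_p^\times\,.
\end{equation}

Now we fix $\mu$ and consider the $R_\mu$ blocks with $\mu_i=\mu$. For $a$ in their union, let $d(a)\in[1,p]$ be the number of these blocks containing $a$. We split the union into at most $2\log p$ classes according to the value of $\lfloor\log_2d(a)\rfloor$, and call a class $Y$ large if $|Y|\ge p^{1+\gamma}K/H$. A large class has at least $m_0$ elements and lies in $\I(\mu,p^{3/4})$. So Proposition \ref{3.1} gives a $\kappa$ with $|Y\cap\I(\kappa,H/K)|\ge p^{-\gamma}|Y|$, and \eqref{level} yields
\[
\sum_{a\in Y}d(a)\le2p^\gamma\sum_{a\in Y\cap\I(\kappa,H/K)}d(a)\le2p^{-\gamma}m_1R_\mu\,.
\]
We delete the elements of all large classes from these $R_\mu$ blocks. Afterwards their union has at most $2(\log p)p^{1+\gamma}K/H\le K^2p/H$ elements.

Doing this for every $\mu$ reduces $\sum_i|X_i|$ by a proportion $o(1)$. Hence at least half of the blocks retain at least $m=\lceil m_1/2\rceil$ elements. We keep these blocks and shrink them to size $m$. Then (b), (c), and (d) hold, and (a) follows from $(2j+1)\gamma\le3\delta/4$ and $H\le p^{1+\gamma}/m_0$.
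\end{proof}

We fix such a family of blocks. An \emph{incidence} is a pair $(i,\bt)$, where $i\in[1,R]$ and $\bt=(a,b,c)$ is a triple of distinct elements of $X_i$. There are $\gg pm^3$ incidences, and each gives two vectors
\[
u=([\lambda_ia]_p,[\lambda_ib]_p,[\lambda_ic]_p)\quad\text{and}\quad v=(\overline{\mu_ia},\overline{\mu_ib},\overline{\mu_ic})
\]
of $\Lambda(\bt)$. The coordinates of $u$ are distinct primes greater than $H$, and those of $v$ are nonzero and at most $H$ in absolute value. Hence no $2\times2$ minor of $(u,v)$ vanishes. Let $r\in\Z^3$ be the primitive vector with $r_3>0$ which is orthogonal to $u$ and $v$. We call $\Pi=\Lambda(\bt)\cap r^\perp$ the \emph{plane} of the incidence. The reduction of $\Z^3\cap r^\perp$ modulo $p$ is a two-dimensional space containing $\bt$. Thus $\Pi$ has index $p$ in $\Z^3\cap r^\perp$, and
\begin{equation}\label{det}
\det\Pi=p\,(r_1^2+r_2^2+r_3^2)^{1/2}\,.
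\end{equation}

\begin{definition}\label{4.2}\
\begin{enumerate}
\item An incidence is \emph{regular} if $\|r\|\ge m/K$ and $\|z\|>H/(2K)$ for all nonzero $z\in\Pi$.
\item The \emph{type} of $(i,\bt)$ is the pair $(\mu_i,\bt)$. A type is \emph{flat} if more than half of its regular incidences have the same plane.
\end{enumerate}
\end{definition}

\begin{lemma}\label{4.3}
The number of incidences which are not regular is $o(pm^3)$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to count those with $\|r\|=r_3$. We fix $i$, $a$, and $b$. Then $r_3$ divides the nonzero integer $u_1v_2-u_2v_1$, which does not depend on $c$ and is at most $p^2$ in absolute value. So $r_3$ takes $p^{o(1)}$ values. We fix one of them, say $w$, and count the corresponding elements $c$.

The vector $r$ determines $u_3$, and hence $c$. It satisfies $|r_1|,|r_2|\le w$ and $r_1u_1+r_2u_2\equiv0\bmod w$. Since $\gcd(u_1,u_2)=1$, this congruence has $w$ solutions modulo $w$. So there are at most $9w$ elements $c$, and at most $9m/K$ of them violate the first condition of regularity.

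Let $\pi$ be the projection onto the first two coordinates, which is injective on $\Pi$. By \eqref{det} we have $\det\pi(\Pi)=pw$, so $\pi(\Pi)$ has index $w$ in $\Lambda(a,b)$. It contains the primitive vector $(u_1,u_2)$, and $\Lambda(a,b)/\Z(u_1,u_2)\cong\Z$ has only one subgroup of index $w$. Therefore $\pi(\Pi)$ does not depend on $c$. Suppose that the second condition of regularity fails for some $c$. Then $\pi(\Pi)$ contains a nonzero vector $(z_1,z_2)$ of norm at most $H/(2K)$, and $(z_1,z_2)\equiv\kappa(a,b)$ for some $\kappa\in C_p^\times$. For every $c$ under consideration, this vector lifts to a vector $(z_1,z_2,z_3)$ in the plane belonging to $c$. Then $z_3\equiv\kappa c$ and $|z_3|\le|z_1|+|z_2|\le H/K$. By Lemma \ref{4.1}.(c), there are at most $2p^{-2\gamma}m$ such $c$.

Altogether we get at most $p^{o(1)}(9/K+2p^{-2\gamma})Rm^3=o(pm^3)$ incidences.
\end{proof}

\begin{lemma}\label{4.4}
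The number of regular incidences of flat type is $o(pm^3)$.
\end{lemma}

\begin{proof}
If $\Pi$ is the plane of a regular incidence, then $\det\Pi\ge pm/K$ by \eqref{det}, and $\det\Pi\gg(H/K)^2$ by Minkowski's theorem. Since $u,v\in\Pi$, Lemma \ref{2.3}.1 gives
\begin{equation}\label{plane}
|\{z\in\Pi\mid\|z\|\le N\}|\ll\min\Big\{\frac{KN^2}{pm},\ \frac{K^2N^2}{H^2}\Big\}\,.
\end{equation}
We fix a triple $\bt$ occurring in a flat type. For each flat type $(\mu,\bt)$, let $v_\mu$ be its vector $v$ and let $\Pi_\mu$ be its majority plane. The vectors $v_\mu$ are distinct, and we denote their set by $V$. Let $U$ be the set of vectors $u$ of those regular incidences $(i,\bt)$ of flat type whose plane is $\Pi_{\mu_i}$. By Lemma \ref{4.1}.(b), distinct $i$ give distinct $u$. So $\bt$ occurs in at most $2|U|$ regular incidences of flat type. We assert that
\begin{equation}\label{U}
|U|\ll\frac{K^2N^2}{pm}+\frac{K^2N^2H}{p^2}\,.
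\end{equation}

\smallskip\noindent CASE 1: \,$V$ spans a line.

The points of $\Lambda(\bt)$ on this line belong to the plane of a regular incidence, so any two of them are at distance more than $H/(2K)$. Hence $|V|\ll K$, and we use the first bound in \eqref{plane}.

\smallskip\noindent CASE 2: \,$V$ spans $\R^3$.

Then $|V|\ll H^3/p^2$ by Lemma \ref{2.3}.1, and we use the second bound in \eqref{plane}.

\smallskip\noindent CASE 3: \,$V$ spans a two-dimensional space.

Let $\Pi_0$ be the intersection of this space with $\Lambda(\bt)$, and let $\Delta=\det\Pi_0$. Then $|V|\ll H^2/\Delta$. By \eqref{plane}, all $\mu$ with $\Pi_\mu=\Pi_0$ together contribute $\ll KN^2/(pm)$ vectors to $U$. If $\Pi_\mu\ne\Pi_0$, then the vectors contributed by $\mu$ lie outside $\Pi_0$, because each of them and $v_\mu$ span the same space as $\Pi_\mu$. The cosets of $\Pi_0$ in $\Lambda(\bt)$ lie in parallel planes with spacing $p^2/\Delta$. So $\ll N\Delta/p^2$ cosets other than $\Pi_0$ contain a point of norm at most $N$. Each of them meets $\Pi_\mu$ in a subset of a line, which by regularity has $\ll KN/H$ points of norm at most $N$. Thus these $\mu$ contribute
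\[
\ll\frac{H^2}{\Delta}\cdot\frac{N\Delta}{p^2}\cdot\frac{KN}{H}=\frac{KN^2H}{p^2}
\]
vectors, and \eqref{U} is proved.

\smallskip
By Lemma \ref{4.1}.(a), we obtain $|U|\ll K^3p^{1/2}/m$. Since there are at most $k^3\le K^3p^{3/4}m^3$ triples, the number in question is $\ll K^6p^{5/4}m^2\le pm^3/K$.
\end{proof}

\begin{theorem}\label{4.5}
For every $\varepsilon>0$ and all sufficiently large primes $p$, every subset of $C_p$ with at least $p^{1/2+\varepsilon}$ elements has a subset of index one. Moreover, $\mathsf T(p)\ge\sqrt{2p}-1$, and hence $\mathsf T(p)=p^{1/2+o(1)}$.
\end{theorem}

\begin{proof}
If $\ell(\ell+1)/2<p$, then $\{1,\ldots,\ell\}$ has no nonempty zero-sum subset. This gives the lower bound.

For the first statement we may suppose that $\varepsilon<1/4$. Assume to the contrary that there is a free set $A$ as above. We call an incidence \emph{good} if it is regular and its type is not flat. By Lemmas \ref{4.3} and \ref{4.4}, there are $\gg pm^3$ good incidences.

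Suppose that $(i,\bt)$ and $(j,\bt)$ have the same type $(\mu,\bt)$ but different planes. The map
\[
x\mapsto([\lambda_ix]_p,[\lambda_jx]_p,\overline{\mu x})
\]
embeds $X_i\cap X_j$ into the set of all $z\in\Lambda(\lambda_i,\lambda_j,\mu)$ with $|z_1|,|z_2|\le N$ and $|z_3|\le H$. The images of the three entries of $\bt$ are the columns of a matrix whose rows are the two vectors $u$ and the common vector $v$. Since the planes are different, this matrix is nonsingular. So Lemma \ref{2.3}.1 shows that
\begin{equation}\label{inter}
|X_i\cap X_j|\ll N^2H/p^2\,.
\end{equation}

Now we fix $\mu$ and distinct $a,b\in A$. Let $q=q(\mu,a,b)$ be the number of $i$ with $\mu_i=\mu$ and $a,b\in X_i$. For $c\in Y_\mu$, let $g(c)$ be the number of good incidences of type $(\mu,(a,b,c))$. If $g(c)>0$, then this type is not flat, so at least $g(c)^2/2$ ordered pairs of these incidences have different planes. By \eqref{inter}, each of the at most $q^2$ pairs $(i,j)$ occurs in this way for $\ll N^2H/p^2$ elements $c$. The Cauchy--Schwarz inequality and Lemma \ref{4.1}.(d) now give
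\[
\Big(\sum_{c\in Y_\mu}g(c)\Big)^2\le|Y_\mu|\sum_{c\in Y_\mu}g(c)^2\ll\frac{K^2p}{H}\cdot q^2\,\frac{N^2H}{p^2}=q^2K^2p^{1/2}\,.
\]
We take square roots and sum over $\mu$, $a$, and $b$. Since $\sum q(\mu,a,b)\le pm^2$, there are $\ll Kp^{1/4}\cdot pm^2$ good incidences. Hence $m\ll Kp^{1/4}$, a contradiction to $m\ge K^7p^{1/4}$.
\end{proof}

\section{Free sets in groups of composite order}\label{5}

In the presence of subgroups of intermediate size there are much larger free sets, and then a single average over the generators already gives the right exponent. Let $P(n)$ denote the greatest prime divisor of $n$. The upper bound below extends the argument of \cite[Lemma 3.1]{Liu} to all moduli. The lower bound uses a union of few cosets of a subgroup, as do the sequences constructed in \cite[Theorem 1.2]{GLPPW} and \cite{ZLY}.

\begin{theorem}\label{5.1}\
\begin{enumerate}
\item For every $\varepsilon>0$, we have $\mathsf T(n)\ll_\varepsilon n^{2/3+\varepsilon}$.
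\item For every $n\ge27$, we have $\mathsf T(n)>\frac1{18}\min\big\{n^{2/3},\,n/\sqrt{P(n)}\big\}$.
\end{enumerate}
In particular, $\mathsf T(n)=n^{2/3+o(1)}$ as $n\to\infty$ through the integers with $P(n)\le n^{2/3}$.
\end{theorem}

\begin{proof}
1. First we show that, for large $n$, no set $A\subset C_n^\times$ with $|A|\ge n^{2/3+\varepsilon}$ is free. Let $N=n^{2/3}$, and let $\mathcal P$ be the set of primes $q\nmid n$ with $N/2<q\le N$. By \eqref{avg}, there is a unit $\lambda$ such that $B=\mathcal P\cap\{[\lambda a]_n\mid a\in A\}$ has at least $n^{1/3+\varepsilon/2}$ elements. We apply Lemma \ref{2.1} with $s=\lfloor n^{1/3}\rfloor$. If $r\ge2$, then Lemma \ref{2.2}.1 gives $s|B|\ll N$, which is false. Thus $r=1$, and $|\varphi(1)|=1$ because $\widehat B$ contains two distinct primes. Since
\[
sN\le n\le|B|N/4\le\sigma(\widehat B\setminus B')\,,
\]
Lemma \ref{2.2}.2 shows that $n\in\Sigma(B)$, as required.

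Now let $A\subset C_n$ be any free set, and let $d>1$ be a divisor of $n$. The elements of order $d$ in $A$ have the form $(n/d)x$, where $x$ runs through a set $A_d\subset C_d^\times$. Every unit modulo $d$ lifts to a unit $\lambda$ modulo $n$, and $[\lambda(n/d)x]_n=(n/d)[\lambda x]_d$. Hence $A_d$ is free, and $|A_d|\ll_\varepsilon d^{2/3+\varepsilon/2}$ by the first part, applied with $\varepsilon/2$. The assertion follows by summing over $d$.

\smallskip
2. If $P(n)\ge3n^{1/3}$, let $q=P(n)$. Otherwise, let $q$ be the least divisor of $n$ with $q\ge3n^{1/3}$, and note that then $q<9n^{2/3}$. In both cases,
\[
J=\big\lfloor\tfrac13\min\{\sqrt q,\ qn^{-1/3}\}\big\rfloor\ge1\,.
\]
Let $A\subset C_n$ consist of all elements whose residue modulo $q$ lies in $[1,J]$. Then
\[
|A|=\frac{nJ}{q}\ge\frac16\min\Big\{\frac n{\sqrt q},\ n^{2/3}\Big\}\ge\frac1{18}\min\Big\{n^{2/3},\ \frac n{\sqrt{P(n)}}\Big\}\,,
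\]
and it remains to verify that $A$ is free.

Assume to the contrary that $\sum_{x\in T}[\lambda x]_n=n$ for some $T\subset A$ and some unit $\lambda$. Then $T$ has sum zero modulo $q$, whence $|T|\ge q/J$ and $|T|-J\ge q/(2J)$. The numbers $[\lambda x]_n$ with $x\in T$ are distinct and lie in $J$ residue classes modulo $q$. So the $i$th smallest of them is at least $q(i-J)/J$, and therefore
\[
n\ge\frac qJ\cdot\frac{(|T|-J)^2}{2}\ge\frac{q^3}{8J^3}\ge\frac{27}{8}\,n\,,
\]
a contradiction.
\end{proof}

\begin{remark}\label{5.2}
By Theorems \ref{4.5} and \ref{5.1}, the formula
\[
\mathsf T(n)=n^{o(1)}\min\big\{n^{2/3},\ n/\sqrt{P(n)}\big\}
\]
holds if $n$ is prime or $P(n)\le n^{2/3}$, and hence for all prime powers. We do not know whether it holds for the remaining $n$. One obstacle is that the multiplier found in Step 4 of Proposition \ref{3.1} need not be a unit when the modulus is composite. It also remains open whether $\mathsf T(p)\ll\sqrt p$.
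\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} \'E.~Balandraud, \emph{An addition theorem and maximal zero-sum free sets in $\Z/p\Z$}, Israel J. Math. \textbf{188} (2012), 405--429.

\bibitem{Bl} H.F.~Blichfeldt, \emph{Notes on geometry of numbers}, Bull. Amer. Math. Soc. \textbf{27} (1921), 150--153.

\bibitem{CFP} D.~Conlon, J.~Fox, and H.T.~Pham, \emph{Homogeneous structures in subset sums and non-averaging sets}, arXiv:2311.01416.

\bibitem{GGS} W.~Gao, A.~Geroldinger, and W.A.~Schmid, \emph{Local and global tameness in Krull monoids}, Comm. Algebra \textbf{43} (2015), 262--296.

\bibitem{GLPPW} W.~Gao, Y.~Li, J.~Peng, C.~Plyley, and G.~Wang, \emph{On the index of sequences over cyclic groups}, Acta Arith. \textbf{148} (2011), 119--134; arXiv:0909.2461.

\bibitem{Hu} C.A.J.~Hurkens, \emph{Blowing up convex sets in the plane}, Linear Algebra Appl. \textbf{134} (1990), 121--128.

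\bibitem{LK} P.~Lemke and D.~Kleitman, \emph{An addition theorem on the integers modulo $n$}, J. Number Theory \textbf{31} (1989), 335--345.

\bibitem{Liu} C.~Liu, \emph{An index-one property of integers}, arXiv:2612.10840.

\bibitem{Ol} J.E.~Olson, \emph{Sums of sets of group elements}, Acta Arith. \textbf{28} (1975), 147--156.

\bibitem{SC} S.~Savchev and F.~Chen, \emph{Long zero-free sequences in finite cyclic groups}, Discrete Math. \textbf{307} (2007), 2671--2679.

\bibitem{Yu} P.~Yuan, \emph{On the index of minimal zero-sum sequences over finite cyclic groups}, J. Combin. Theory Ser. A \textbf{114} (2007), 1545--1551.

\bibitem{ZLY} X.~Zeng, Y.~Li, and P.~Yuan, \emph{On a conjecture of Lemke and Kleitman}, Acta Arith. \textbf{168} (2015), 289--299.

\end{thebibliography}

\end{document}
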